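# Commuting vector fields and irreducibility for conservative Newton systems with two degrees of freedom

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a real polynomial in two variables, let $\delta$ be the derivation of the system $\ddot x=-V_x,\ \ddot y=-V_y$, and let $H$ be the energy. Suppose that every polynomial first integral is a polynomial in $H$. We prove that the polynomial derivations commuting with $\delta$ then form the module $\mathbb C[H]\,\delta$. We also prove that, on every generic energy level, the Galois groupoid is as large as possible and the generic solution is minimal and geometrically trivial. In particular, this solution cannot be expressed through linear differential equations, abelian functions, or algebraic differential equations of order at most two. No further assumption on $V$ is needed. The Hénon–Heiles system is an example.

## 1. Introduction

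Commuting vector fields are a classical tool for solving differential equations, so one wants to know when they exist. Nagloo, Ovchinnikov and Thompson [21] settled this for $\ddot x=f(x)$ with $f$ a polynomial of degree at least 2. The only commuting polynomial fields are the multiples of the given field by polynomials in the energy. That equation can still be solved by a quadrature. For the system
$$\ddot x=-V_x(x,y),\qquad \ddot y=-V_y(x,y),\tag{1}$$
solvability itself is in question.

We show that, for a real polynomial $V$, a single condition governs both questions. If (1) has no polynomial first integral independent of the energy, then:

- it has no nontrivial commuting polynomial or rational vector field;
- on a generic energy level, its Galois groupoid, in the sense of Malgrange [18], is defined only by the invariance of the symplectic form;
- a generic solution on such a level has transcendence degree 0 or 3 over every differential field;
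- generic solutions that are pairwise algebraically independent are algebraically independent.

Thus the weakest form of non-integrability of (1) implies these much stronger ones.

The absence of first integrals has been studied extensively since the work of Ziglin [25] and of Morales-Ruiz and Ramis [20]. Kozlov [16] discusses the relation between symmetry fields and first integrals. The stronger properties above are known mainly for special equations and for generic ones. For Painlevé equations, Galois groupoids were computed by Casale [2] and by Cantat and Loray [1], and geometric triviality was proved for generic parameters by Nagloo and Pillay [22]. Casale and Weil [4] gave an irreducibility test based on higher variational equations. Minimality for generic coefficients is due to Jaoui [13] and to DeVilbiss and Freitag [7], in different settings. The closest work is that of Jaoui [12], who proved geometric triviality for algebraic vector fields in dimension three with a compact mixing Anosov real flow. We follow his strategy of excluding factors by excluding invariant foliations. We make no hyperbolicity or compactness assumption. To our knowledge, the minimality statement is new even for the Hénon–Heiles system.

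The proof has two parts. First, we construct a closed complex orbit with nontrivial holonomy at every large energy. This requires some care when the leading form of $V$ is degenerate. Second, we use that a generic complex energy level is simply connected and contains no invariant surface. An invariant structure is then regular everywhere, and the closed orbit rules it out. We borrow three ideas: the use of time reversal on Darboux polynomials from Maciejewski and Przybylska [17], the choice of an extremal direction from Combot [5], and the passage from two invariant foliations to a rigid transverse geometry from the study of Anosov flows, as in Ghys [8].

The assumption that $V$ is real cannot be dropped (Example 2.2). We do not determine which pairs of solutions are algebraically dependent, and we do not treat special energies or more than two degrees of freedom.

Section 2 contains the definitions and the results that we quote. The main result is Theorem 3.1, which is proved in Section 3.

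## 2. Basic terminology and related results

Throughout, $V\in\mathbb R[x,y]$ has degree $k\geqslant1$ and leading form $V_k$. Put
$$\delta=u\partial_x+v\partial_y-V_x\partial_u-V_y\partial_v,\qquad H=\tfrac12(u^2+v^2)+V,$$
$$\vartheta=u\,dx+v\,dy,\qquad \omega=d\vartheta .$$
Then $i_\delta\omega=-dH$. The time reversal $\tau(x,y,u,v)=(x,y,-u,-v)$ preserves $H$ and changes the signs of $\delta$ and $\vartheta$. Varieties, orbits and time are complex unless stated otherwise. A subvariety is *invariant* if $\delta$ is tangent to it. A tensor is *invariant* if the Lie derivative $L_\delta$ annihilates it.

**Definition 2.1.** The potential $V$ has a *second integral* if $\delta F=0$ for some $F\in\mathbb C[x,y,u,v]\setminus\mathbb C[H]$.

Every polynomial $H-c=\frac12(u+iv)(u-iv)+V-c$ is irreducible, so such an $F$ is functionally independent of $H$. A potential that becomes $f(x)+g(y)$ after a rotation has a second integral. Hence a potential without one has $k\geqslant 3$.

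Let $K_0$ be the field generated by the coefficients of $V$. We call $h\in\mathbb C$ *generic* if it is transcendental over $K_0$. The level $M_h=\{H=h\}$ is then a smooth threefold on which $\delta$ has no zeros, and $\omega$ induces an area form on its local orbit spaces. Let $\mathcal K=\mathbb C(M_h)$. An *algebraic* form is one with coefficients in $\overline{\mathcal K}$. Let $\mathcal N$ be the two-dimensional $\overline{\mathcal K}$-space of algebraic 1-forms $\alpha$ with $\alpha(\delta)=0$.

**Definition 2.2.** An *invariant line* is a one-dimensional subspace of $\mathcal N$ that is stable under $L_\delta$. Equivalently, it is an algebraic foliation of codimension one tangent to $\delta$.

A *transversally affine structure* consists of a basis $\theta=(\theta_1,\theta_2)^t$ of $\mathcal N$ and a $2\times2$ matrix $\Theta$ of algebraic 1-forms with $d\theta=-\Theta\wedge\theta$ and $d\Theta=-\Theta\wedge\Theta$. It defines a flat torsion-free connection on the local orbit spaces.

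The Galois groupoid of the orbit foliation on $M_h$ preserves $\omega$ and all rational first integrals. We call it *maximal* if it consists of all local transformations preserving $\omega|_{M_h}$. We use only the following criterion, which is stated for codimension-two foliations defined by a closed 2-form in [2].

**Theorem 2.1 (Casale).** *If $M_h$ has no nonconstant rational first integral, no invariant line and no transversally affine structure, then the Galois groupoid is maximal.*

**Definition 2.3.** A solution $z=(x,y,u,v)$ of energy $h$, in a differential field extension of the constant field $\mathbb C$, is *generic* if $\operatorname{trdeg}_{\mathbb C}\mathbb C(z)=3$.

The level $M_h$ is *minimal* if $\operatorname{trdeg}_LL(z)\in\{0,3\}$ for every generic solution $z$ and every differential field $L\supset\mathbb C$.

A minimal level is *geometrically trivial* if the following holds for all generic solutions $z_1,\dots,z_m$, none of them algebraic over $L$. Either $\operatorname{trdeg}_LL(z_1,\dots,z_m)=3m$, or some $z_i$ is algebraic over $\mathbb C(z_j)$ with $j\ne i$.

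These are the usual model-theoretic properties of the generic type of $M_h$. The next statement collects what we need from model theory.

**Proposition 2.1.** *Suppose that every $f\in\overline{\mathcal K}\setminus\mathbb C$ generates a differential field of transcendence degree 3 over $\mathbb C$. Then one of the following holds.*

1. *$M_h$ is minimal and geometrically trivial.*
2. *$(\mathcal K,\delta)$ is a finite extension of $(\mathbb C(G),\xi)$, where $G$ is a commutative algebraic group and $\xi$ is a translation-invariant vector field.*

*Proof.* The generic type $p$ has no proper fibrations. By [19, Proposition 2.3], it is either interalgebraic with a power of a locally modular minimal type over $\mathbb C$, or almost internal to a minimal type that is not locally modular.

In the first case, the hypothesis forces the power to be the first, so $p$ is minimal. A locally modular minimal type over a field of constants is trivial [11], [3]. This gives 1.

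In the second case, $p$ is almost internal to the constants, by the Zilber dichotomy [23]. So $\mathcal K$ is finite over a differential subfield generated by an internal tuple. This subfield has no new constants, and therefore embeds in a strongly normal extension of $\mathbb C$. Such an extension is the function field of a connected algebraic group with an invariant vector field [15, Chapter VI]. The orbits of this vector field are Zariski dense, so the group is commutative. The Galois correspondence gives 2 (see also [14]). ∎

For $k\geqslant3$, we normalize $V$ as follows. Rotate so that the maximum of $|V_k|$ on the unit circle is attained at $(1,0)$, and multiply $V$ by a nonzero real constant. The multiplication amounts to a complex rescaling of time and velocities. With $r^2=x^2+y^2$, we obtain
$$V_k=\frac{x^k}k+\frac\lambda2x^{k-2}y^2+O(y^3),\qquad |V_k|\leqslant\frac{r^k}k\ \text{ on }\mathbb R^2,\qquad\lambda\leqslant1. \tag{2}$$
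Give $x,y$ weight 2 and $u,v$ weight $k$. Then $\delta$ raises weights by at most $k-2$.

**Example 2.1.** If $V$ has a second integral, then so does $V_k$. Indeed, subtract polynomials in $H$ from the integral until its part of highest weight is not a polynomial in $\frac12(u^2+v^2)+V_k$. By [20], $\lambda$ then belongs to an explicit table, whose entries for $k\geqslant3$ are non-negative rational numbers.

So $V$ has no second integral if $\lambda$ is negative or irrational. This covers the Hénon–Heiles potential $\frac12(x^2+y^2)+x^2y-\frac13y^3$ [10], for which $\lambda=-2$. It also covers the Yang–Mills potential $x^2y^2$, for which $\lambda=-1$.

**Example 2.2.** Consider the complex potential $(x+iy)^a(x-iy)^b$ with $a,b\geqslant2$. Multiply $x+iy$ by $e^{(b-1)s}$ and $x-iy$ by $e^{(1-a)s}$, and transform the velocities in the same way. This linear flow commutes with $\delta$. By [6], not all of these potentials have a second integral.

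**Proposition 2.2.** *If $h$ is a regular value of $V$, then $M_h$ is simply connected. Consequently, every closed regular 1-form on $M_h$ is the differential of a regular function.*

*Proof.* The Zariski open set $\{u+iv\neq0\}$ is isomorphic to $\mathbb C^2\times\mathbb C^*$, and its fundamental group surjects onto that of $M_h$. Fix $(x,y)$ with $V(x,y)=h$. A generator is the loop $u-iv=0$, $|u+iv|=1$, and it bounds a disc in $M_h$. The second assertion follows from the comparison theorem for de Rham cohomology [9]. ∎

**Proposition 2.3.** *Suppose that $V$ has no second integral. Then the only irreducible invariant hypersurfaces in $\mathbb C^4$ are the levels of $H$. For generic $h$, the level $M_h$ contains no invariant surface.*

*Proof.* The first argument is that of [17]. Let $G$ be irreducible with $\delta G=\Lambda G$. The weight of $\Lambda$ is at most $k-2<k$, so $\Lambda\in\mathbb C[x,y]$. Hence $\delta(\tau^*G)=-\Lambda\,\tau^*G$, and $G\,\tau^*G$ is a first integral. It lies in $\mathbb C[H]$, so $G$ is proportional to some $H-c$.

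Suppose that $M_h$ contains an invariant surface. With bounds on the degrees, this is a first-order statement over $K_0(h)$. So there is an irreducible invariant surface defined over $\overline{K_0(h)}$. Its generic point has transcendence degree 3 over $\overline{K_0}$. The relations that this point satisfies over $\overline{K_0}$ are generated by an irreducible polynomial $G$ that divides $\delta G$. Since $H$ takes the transcendental value $h$ at the point, $G$ is not proportional to any $H-c$. This is a contradiction. ∎

Under this hypothesis, the rational first integrals on $\mathbb C^4$ form the field $\mathbb C(H)$, and the algebraic first integrals on $M_h$ are constant. Moreover, an invariant rational tensor on $M_h$ is regular, because its polar divisor is invariant.

## 3. Main result

**Theorem 3.1.** *For every nonconstant $V\in\mathbb R[x,y]$, the following are equivalent.*

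- **(a)** *$V$ has no second integral.*
- **(b)** *Every derivation of $\mathbb C[x,y,u,v]$ over $\mathbb C$ that commutes with $\delta$ belongs to $\mathbb C[H]\,\delta$.*
- **(c)** *For every generic $h$, the Galois groupoid on $M_h$ is maximal.*
- **(d)** *For every generic $h$, the level $M_h$ is minimal and geometrically trivial.*

*When these conditions hold, every rational vector field commuting with $\delta$ belongs to $\mathbb C(H)\,\delta$.*

Strongly normal extensions include those obtained by solving linear differential equations and those obtained by substitution into abelian functions. The theorem therefore has the following consequence.

**Corollary 3.1.** *Suppose that $V$ has no second integral. Let $z(t)$ be a solution of generic energy whose orbit is not contained in an algebraic curve. Let $\mathbb C=L_0\subset\dots\subset L_m$ be differential fields of meromorphic germs, and suppose that each step is strongly normal or has transcendence degree at most 2. Then $z(t)$ is not algebraic over $L_m$.*

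*In particular, this holds for the Hénon–Heiles system at every transcendental energy.*

*Proof.* By Proposition 2.3, the solution $z$ is generic. Suppose that it is algebraic over $L_{i+1}$ but not over $L_i$. By minimality, it has transcendence degree 3 over $L_i$, so this step is strongly normal. Then the type of $z$ is not orthogonal to the constants, which contradicts triviality. ∎

*Proof of Theorem 3.1.* Suppose that $F$ is a second integral. Its Hamiltonian vector field commutes with $\delta$ and is not a multiple of $\delta$, so (b) fails. The function $F$ is nonconstant on all but finitely many levels, so (c) fails. A generic solution $z$ on such a level has transcendence degree 2 over $\mathbb C(F(z))$, so (d) fails.

From now on we assume (a) and the normalization (2). In particular, $k\geqslant3$ and $V$ is not of the form $f(x)+cy$. Any two generic values of $h$ are conjugate under $\operatorname{Aut}(\mathbb C/K_0)$. It therefore suffices to prove the algebraic properties of $M_h$ for one generic $h$, which we take to be real and large. The steps are as follows.

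- There is a closed orbit with nontrivial holonomy (Lemma 3.1, proved in Lemmas 3.2–3.5).
- It restricts the invariant 1-forms, and this gives (b) (Lemmas 3.6 and 3.7).
- There is no invariant line and no transversally affine structure, and this gives (c) (Lemmas 3.8 and 3.9).
- There is no algebraic factor, and this gives (d) (Lemma 3.10).

For a path in an orbit, write $T=\int dt$ for its time and $A=\int\vartheta$ for its action.

**Lemma 3.1.** *For every sufficiently large real $h$, some orbit in $M_h$ contains a closed path $\Gamma_h$ with nontrivial holonomy such that*
$$T\neq0,\qquad \frac{A}{hT}\longrightarrow\frac{2k}{k+2}\quad(h\to\infty).$$

We build $\Gamma_h$ from an orbit that starts and ends at rest, a complex version of the brake orbits of Seifert [24]. Let $B\subset M_h$ be the curve $u=v=0$, which is transverse to $\delta$. A *brake path* is a path $\ell$ in an orbit with both ends on $B$. Following $\ell$ and then $\tau\ell$ backwards gives a closed path with twice the time and action of $\ell$.

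On the local orbit space at a point of $B$, the map $\tau$ acts as a reflection with mirror $B$. If $\phi$ is the holonomy map along $\ell$, then the holonomy of the closed path is $\tau\phi^{-1}\tau\phi$. It is nontrivial in each of the following cases.

- **(i)** $\phi(B)\neq B$ as germs.
- **(ii)** $d\phi$ does not map the $(-1)$-eigenline of $\tau$ to the $(-1)$-eigenline of $\tau$.

Write $h=R^k/k$. Measure positions in units of $R$, velocities in units of $R^{k/2}$, and time in units of $R^{1-k/2}$. We obtain the system with potential $\varepsilon^kV(x/\varepsilon,y/\varepsilon)$ at energy $1/k$, where $\varepsilon=1/R$. In these units we need $A/T\to2/(k+2)$.

For $\varepsilon=0$, the potential is $V_k$, and
$$\delta(xu+yv)=\tfrac{k+2}2(u^2+v^2)-1.$$
So every brake path of the limit system has $A=\frac2{k+2}T$.

Let $x_0(t)$ be the real solution of $\ddot x=-x^{k-1}$ with $x_0(0)=1$ and $\dot x_0(0)=0$. Let $t_0$ be its first positive zero, and put $\zeta=e^{2\pi i/k}$.

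**Lemma 3.2.** *Lemma 3.1 holds if $V_k$ is neither $x^k/k$ nor $r^k/k$.*

*Proof.* Take $\varepsilon=0$. The solution $(x_0(t),0)$, $0\leqslant t\leqslant t_0$, gives a path $\ell_0$ from $B$ to the section $x=0$. On this section we use the coordinates $(y,v)$. The holonomy along $\ell_0$ maps $B$ to a smooth germ of a curve $C$ through the origin.

The map $\rho(x,y,u,v)=(\zeta x,\zeta y,u,v)$ preserves the energy level, the orbit foliation and $B$. It multiplies $dt$ by $\zeta$, and it acts on the section by $(y,v)\mapsto(\zeta y,v)$. So $\ell_0$ followed by $\rho\ell_0$ backwards is a brake path with $T=(1-\zeta)t_0\neq0$.

We claim that $\rho C\ne C$. The tangent to $C$ is $(\xi(t_0),\dot\xi(t_0))$, where
$$\ddot\xi=-\lambda x_0^{k-2}\xi,\qquad\xi(0)=1,\quad\dot\xi(0)=0.$$

*Case 1: $\lambda<1$ and $\lambda\neq0$.* The function $w=x_0\dot\xi-\dot x_0\xi$ satisfies
$$w(0)=0,\qquad\dot w=(1-\lambda)x_0^{k-1}\xi,\qquad(\xi/x_0)^{\displaystyle\cdot}=w/x_0^2 .$$
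Hence $\xi\geqslant x_0$ on $[0,t_0)$ and $w(t_0)>0$, which gives $\xi(t_0)>0$. Also
$$\dot\xi(t_0)=-\lambda\int_0^{t_0}x_0^{k-2}\xi\,dt\ne0.$$
So the tangent to $C$ is not invariant under $\rho$.

*Case 2: $\lambda=0$.* Here $V_k=x^k/k+a\,x^{k-m}y^m+O(y^{m+1})$, with $a\neq0$ and $3\leqslant m\leqslant k$. Integrating $\dot v=-\partial_yV_k$ shows that $C$ has the equation
$$v=-ma\Big(\int_0^{t_0}x_0^{k-m}dt\Big)\,y^{m-1}+O(y^m).$$
It is not invariant under $\rho$, because $\zeta^{m-1}\neq1$.

*Case 3: $\lambda=1$.* Here $\xi=x_0$, so $C$ is a graph $y=\psi(v)$. If $\rho C=C$, then $\psi=0$. Every real orbit of energy $1/k$ that starts at rest near $(1,0)$ then reaches the origin, and the arrival directions fill an interval.

The action is constant on this family, since the velocity vanishes at the start and the end point is fixed. It therefore equals
$$A_0=\int_0^1\sqrt{2(1-r^k)/k}\;dr.$$
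On the other hand, the action is the integral of $\sqrt{2/k-2V_k}$ with respect to arc length. By (2), the orbit starts in the region $r\geqslant1$ and its action is at least $A_0$. Equality requires the part in $r<1$ to be a radius on which $V_k=r^k/k$. Thus $V_k=r^k/k$ on an open cone, and hence everywhere. This contradicts the hypothesis and proves the claim.

The curves $C$ and $\rho C$ are the images of two germs of $B$, and they deform holomorphically with $\varepsilon$. By Rouché's theorem, their isolated intersection persists and remains isolated. It gives a brake path satisfying (i), whose time and action converge to those for $\varepsilon=0$. ∎

**Lemma 3.3.** *Lemma 3.1 holds if $V_k=r^k/k$.*

*Proof.* Here $k$ is even, and we use real orbits. For $\varepsilon=0$, an orbit starting at rest on the unit circle comes to rest at the opposite point at time $2t_0$. The section $xu+yv=0$ is transverse to the flow near $B$. On it, $\vartheta=(xv-yu)\,d\varphi$, where $\varphi$ is the polar angle.

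For small real $\varepsilon$, follow the real circle $B(\mathbb R)$ for a time close to $2t_0$, until it meets this section. We obtain a closed curve parametrized by $\varphi$. The integral of $\vartheta$ over it equals the integral over $B(\mathbb R)$, which is zero. So $xv-yu$ vanishes at some point of the curve, and there $u=v=0$. This gives a brake path close to a diameter.

It remains to check the open condition (ii) for a diameter. The solution of $\ddot\eta=-x_0^{k-2}\eta$ with $\eta(0)=0$ and $\dot\eta(0)=1$ is
$$\eta=-\frac k2\dot x_0-\frac{k-2}2\,x_0\int_0^tx_0^{k-2}\,dt .$$
Thus $\eta(2t_0)=\frac{k-2}2\int_0^{2t_0}x_0^{k-2}dt\neq0$. A pure variation of velocity produces a nonzero variation of position, which is (ii). ∎

**Lemma 3.4.** *Lemma 3.1 holds if $V_k=x^k/k$.*

*Proof.* Put $W=V-V(x,0)$. Then $2\leqslant\deg W\leqslant k-1$, so every monomial $x^ay^b$ of $W$ has $b\geqslant1$ and $a\leqslant k-2$. For $\sigma\geqslant1$, let $\mu$ be the maximum of $a+\sigma b$ over these monomials, and let $W_\sigma$ be the sum of the terms that attain it.

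Choose the least $\sigma\geqslant1$ for which $\deg_yW_\sigma\geqslant2$ or $\mu=k$. Such a value exists and is rational. Indeed, if $\sigma=1$ does not qualify, then $W_1=cx^ay$ with $1\leqslant a\leqslant k-2$. As $\sigma$ grows, this term dominates until a term with $b\geqslant2$ ties with it or $a+\sigma$ reaches $k$. There are two possibilities.

- **(A)** $\mu<k$ and $\deg_yW_\sigma\geqslant2$. We put $U=X^k/k$.
- **(B)** $\mu=k$, $\sigma=k-a\geqslant2$, and $W_\sigma=cx^ay+O(y^2)$ with $c\ne0$ and $a\geqslant1$. We put $U=X^k/k+W_\sigma(X,Y)$.

Rescale the original system by
$$x=RX,\quad y=R^\sigma Y,\quad u=R^{k/2}P,\quad v=R^{\mu-\sigma+1-k/2}Q,\quad t=R^{1-k/2}s .$$
Then $dY/ds=R^{\mu-k+2-2\sigma}Q$, and the exponent is negative in both cases. The rescaled system and the function $R^{-k}H$ are polynomial in a small parameter $R^{-1/N}$, for some integer $N$. In the limit they become
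$$X'=P,\quad P'=-U_X,\quad Y'=0,\quad Q'=-\partial_YW_\sigma(X,Y),\qquad \tfrac12P^2+U=\tfrac1k .$$

For fixed $Y$, the last equation defines a curve $\mathcal C_Y$. Suppose that it is smooth, and let $\ell$ be a path on it with both ends in $\{P=0\}$. Put
$$T_\ell=\int_\ell\frac{dX}P,\qquad I_\ell=\int_\ell P\,dX,\qquad J_\ell=\int_\ell\partial_YW_\sigma\,\frac{dX}P .$$
These are holomorphic functions of $Y$.

For large $R$, start at the point of $B$ with coordinate $Y$, follow the orbit close to $\ell$, and stop where $P=0$ near the end of $\ell$. The final value of $Q$ is holomorphic in $Y$ and converges to $-J_\ell(Y)$. An isolated zero $Y_0$ of $J_\ell$ therefore produces a brake path satisfying (i). Its rescaled time and action converge to $T_\ell(Y_0)$ and $I_\ell(Y_0)$.

Euler's identity $XU_X+\sigma YU_Y=kU$ gives
$$d(XP)=\Big(\tfrac{k+2}2P^2-1+\sigma YU_Y\Big)\frac{dX}P. \tag{3}$$
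Hence $I_\ell(Y_0)=\frac2{k+2}T_\ell(Y_0)$. It remains to find $\ell$ and an isolated zero $Y_0$ of $J_\ell$ with $T_\ell(Y_0)\ne0$.

In case (A), let $\ell$ run from $X=1$ through $X=0$ to $X=\zeta$. Then
$$\int_\ell X^j\frac{dX}P=(1-\zeta^{j+1})\int_0^{t_0}x_0^j\,dt\neq0\qquad(0\leqslant j\leqslant k-2).$$
Distinct terms of $W_\sigma$ have distinct degrees in $y$. So $J_\ell$ is a nonconstant polynomial in $Y$, and $T_\ell$ is a nonzero constant.

In case (B), every integral homology class on $\mathcal C_Y$ is represented by a loop based at a point with $P=0$. The next lemma supplies a suitable class. ∎

**Lemma 3.5.** *In case (B), there are $Y_0$, with $\mathcal C_{Y_0}$ smooth, and $\gamma\in H_1(\mathcal C_{Y_0},\mathbb Z)$ such that $Y_0$ is an isolated zero of $J_\gamma$ and $T_\gamma(Y_0)\ne0$.*

*Proof.* Extend $T,I,J$ linearly to real homology classes. The polynomial $f=U(X,1)$ has no term in $X^{k-1}$ and is not $X^k/k$. So all its roots have multiplicity less than $k$, and it has a nonzero critical value. By quasi-homogeneity, $\mathcal C_{Y_1}$ is singular for some $Y_1\neq0$. The set $\Omega$ of all $Y$ with $\mathcal C_Y$ smooth is cofinite and contains 0.

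*Step 1. If $J_\gamma$ vanishes identically, then so does $T_\gamma$.*

Replace the energy $1/k$ by a variable $E$. Then $\partial_YI_\gamma=-J_\gamma$ and $\partial_EI_\gamma=T_\gamma$. By quasi-homogeneity, $J_\gamma\equiv0$ implies $I_\gamma=CE^{1/2+1/k}$ for a constant $C$.

Continue this identity analytically to $Y=1$ and $E$ near 0. If $C\neq0$, then $-\zeta$ is an eigenvalue of the monodromy around $E=0$ of the curves $\frac12P^2+f(X)=E$. The singularities of the fiber $E=0$ have the form $P^2+X^m$, where $m<k$ is the multiplicity of a root of $f$. So each eigenvalue is either 1 or $-\zeta'$ with $(\zeta')^m=1$ for such an $m$. This excludes $-\zeta$, and hence $C=0$.

*Step 2. There are $Y\in\Omega$ and a real class $\gamma$ with $J_\gamma(Y)=0\neq T_\gamma(Y)$.*

Suppose not. The form $\varpi=dX/P$ is holomorphic on the compactification of $\mathcal C_Y$. So the real linear map $T\colon H_1(\mathcal C_Y,\mathbb R)\to\mathbb C$ is onto. Its kernel has codimension 2 and contains the kernel of $J$, so the two kernels are equal. Therefore
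$$J=\alpha T+\beta\overline T,\qquad|\alpha|\neq|\beta|,$$
where $\alpha,\beta$ are continuous functions on $\Omega$.

At $Y=0$, the automorphism $X\mapsto\zeta X$ multiplies $T$ by $\zeta$, $\overline T$ by $\zeta^{-1}$, and $J$ by $\zeta^{a+1}\neq\zeta$. So $\alpha(0)=0$. Since $\Omega$ is connected, $|\alpha|<|\beta|$ everywhere.

Now let $Y\to Y_1$. By (3), $I=\alpha'T+\beta'\overline T$, where
$$\sigma Y\alpha=1-\tfrac{k+2}2\alpha',\qquad \sigma Y\beta=-\tfrac{k+2}2\beta' .$$
In particular, $P\,dX$ has no residues at infinity. It has a primitive $g$ over the exterior of a large fixed disc in the $X$-plane. Let $\chi$ be a fixed cutoff function, supported in that exterior and equal to 1 near infinity. The form
$$\kappa=P\,dX-d(\chi g)$$
is smooth and closed on the compact curve, and it is cohomologous there to $\alpha'\varpi+\beta'\overline\varpi$. Thus
$$\int\kappa\wedge\overline\varpi=\alpha'\int\varpi\wedge\overline\varpi,\qquad\int\kappa\wedge\varpi=\beta'\int\overline\varpi\wedge\varpi .$$

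The left sides remain bounded. Over the disc, their integrands are $(P/\overline P)\,dX\wedge d\overline X$ and 0. Over the cutoff annulus all the forms are uniformly bounded, and beyond it $\kappa=0$. On the other hand, $|\int\varpi\wedge\overline\varpi|\to\infty$ by Fatou's lemma, because $P^2$ acquires a multiple root.

Hence $\alpha',\beta'\to0$. So $\alpha\to1/(\sigma Y_1)$ and $\beta\to0$, which contradicts $|\alpha|<|\beta|$.

*Step 3.* By Step 1, the zero found in Step 2 is isolated. By Rouché's theorem it persists, with $T_\gamma\neq0$, when $\gamma$ is replaced by a nearby rational class. Clearing denominators finishes the proof. ∎

This proves Lemma 3.1. We now apply it, writing $M=M_h$ for a large real generic $h$.

**Lemma 3.6.** *Let $\beta$ be an invariant rational 1-form on $M$. If $\beta(\delta)=0$ or $d\beta=0$, then $\beta=0$.*

*Proof.* The form $\beta$ is regular, and $a=\beta(\delta)$ is constant. Hence $i_\delta d\beta=0$, so $d\beta=b\,\omega$. The function $b$ is a first integral, and so it is also constant. The form $\beta-b\vartheta$ is closed and $M$ is simply connected. Therefore every closed path in an orbit satisfies
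$$aT=bA. \tag{4}$$
Both $T$ and $A$ are nonzero for $\Gamma_h$. So if one of $a,b$ vanishes, both do. By Proposition 2.2, $\beta=dS$ with $S$ regular. Then $\delta S=0$, so $S$ is constant. ∎

**Lemma 3.7.** *Every rational vector field $\gamma$ commuting with $\delta$ lies in $\mathbb C(H)\,\delta$. If $\gamma$ is polynomial, then it lies in $\mathbb C[H]\,\delta$.*

*Proof.* The polar divisor of $\gamma$ is invariant. By Proposition 2.3, we may multiply $\gamma$ by a polynomial in $H$ and assume that it is polynomial.

The form $\beta=i_\gamma\omega$ is invariant, and $\beta(\delta)=\gamma H$ is a first integral $a(H)$. As in Lemma 3.6, $d\beta=b\,\omega$ on the levels, where $b$ is a rational first integral $b(H)$. Equation (4) holds on every regular level that is not a pole of $b$.

Suppose that $a\neq0$, and choose a large $h$ with $a(h)\ne0$. For small $s$, the flow of $\gamma$ carries $\Gamma_h$ to a closed path in an orbit with the same time $T$. Its energy and action satisfy
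$$\frac{dh}{ds}=a(h(s)),\qquad \frac{dA}{ds}=\oint\beta=a(h(s))\,T .$$
So $A/T=h(s)+c$ for a constant $c$. By (4), $a(H)=(H+c)\,b(H)$ as rational functions. Applying (4) again gives $A/T=h+c$ for $\Gamma_h$ and all large $h$. This contradicts Lemma 3.1, since $2k/(k+2)\ne1$.

Thus $a=0$. By Lemma 3.6, $\beta$ vanishes on all large real generic levels. Hence $\beta\wedge dH=0$, which means that $\gamma=g\delta$ with $g$ rational. Commutation gives $\delta g=0$, so $g\in\mathbb C(H)$. If $\gamma$ is polynomial, then $gu$ and $gv$ are polynomials, and so $g\in\mathbb C[H]$. ∎

The next two lemmas use the following observation.

> $(*)$ The orbit foliation on $M$ carries no everywhere regular transverse flat torsion-free connection, and no everywhere regular nondegenerate transverse holomorphic metric of constant curvature.

Indeed, either structure gives local submersions to $\mathbb C^2$ or to a complex sphere that are constant along orbits. They differ by global automorphisms of the model. Since $M$ is simply connected, they can be glued into a global submersion $D$ that is constant along orbits. Every holonomy germ $\phi$ of a closed path satisfies $D\circ\phi=D$, and $D$ is injective on a small transversal. So $\phi$ is the identity, contrary to Lemma 3.1.

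**Lemma 3.8.** *There is no invariant line on $M$.*

*Proof.* We first show that every invariant line is defined over $\mathcal K$. Its conjugates are invariant lines, and they form a finite unramified covering of a Zariski open subset of $M$. By Proposition 2.3, $\delta$ is transverse to each surface in the complement at a general point of that surface. The flow extends the covering across such points without ramification. The covering is therefore unramified outside a set of codimension 2. The complement of that set is simply connected, so the covering is trivial.

*Case 1: there are two invariant lines.* Let rational forms $\alpha_1,\alpha_2$ span them, and write $\alpha_1\wedge\alpha_2=e\,\omega$. The symmetric product $g=\alpha_1\alpha_2/e$ is an invariant rational tensor, so it is regular. Its discriminant relative to $\omega$ is a nonzero constant, so it is a nondegenerate transverse metric everywhere. Its curvature is a rational first integral, and hence is constant. This contradicts $(*)$.

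*Case 2: there is exactly one invariant line.* By uniqueness, it is preserved by $\tau$ and defined over $K_0(h)$. The coordinate ring of $M$ over $K_0(h)$ is the localization of $K_0[x,y,u,v]$ at $K_0[H]\setminus\{0\}$, so it is factorial. The line is therefore spanned by a regular form $\alpha$ that vanishes on no divisor. It follows that
$$L_\delta\alpha=\Lambda\alpha,\qquad\tau^*\alpha=c\,\alpha,$$
where $\Lambda$ is regular and $c$ is a unit.

The weight filtration on $\mathbb C[M]$ has the associated graded ring
$$\mathbb C[x,y,u,v]/(u^2+v^2+2V_k),$$
which is a domain. So the weight is additive on products and extends to $\mathcal K$. In particular, the unit $c$ is constant.

Extend the weight to 1-forms in the basis $dx,dy,du$, giving these the weights $2,2,k$. The form $dv=-(V_x\,dx+V_y\,dy+u\,du)/v$ has weight at most $k$. Since $L_\delta$ sends $dx,dy,du$ to $du,dv,-dV_x$, it raises weights by at most $k-2$. Hence $\Lambda$ has weight less than $k$, which means that $\Lambda\in\mathbb C[x,y]$.

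Applying $\tau$ to $L_\delta\alpha=\Lambda\alpha$ now gives $-\Lambda=\tau^*\Lambda=\Lambda$. Thus $\alpha$ is a nonzero invariant form with $\alpha(\delta)=0$. This contradicts Lemma 3.6. ∎

**Lemma 3.9.** *There is no transversally affine structure on $M$.*

*Proof.* Suppose that there is one. Its connection and any conjugate of it over $\mathcal K$ differ by an invariant algebraic tensor. Using $\omega$, we may regard this tensor as an element of
$$\mathcal N^{\otimes3}\cong\operatorname{Sym}^3\mathcal N\oplus\mathcal N\oplus\mathcal N .$$
A linear factor of a nonzero component would span an invariant line. By Lemma 3.8, the tensor is zero, and so the connection is rational.

The connection is preserved by the flow, so its polar divisor is invariant and hence empty. This contradicts $(*)$. ∎

**Lemma 3.10.** *Every $f\in\overline{\mathcal K}\setminus\mathbb C$ generates a differential field of transcendence degree 3 over $\mathbb C$.*

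*Proof.* Let $L$ be this field. Since there are no algebraic first integrals, $\delta f\neq0$.

Suppose that $L$ has transcendence degree 2. The differentials of its elements span a two-dimensional space that is stable under $L_\delta$ and is not contained in $\mathcal N$. Its intersection with $\mathcal N$ is an invariant line, contrary to Lemma 3.8.

Suppose that $L$ has transcendence degree 1. Then $\beta=df/\delta f$ is closed and satisfies $\beta(\delta)=1$, so it is invariant. The difference between $\beta$ and any of its conjugates is an invariant element of $\mathcal N$, which is zero by Lemma 3.8. So $\beta$ is rational, contrary to Lemma 3.6. ∎

We can now conclude. Lemma 3.7 proves (b) and the last assertion of the theorem. Proposition 2.3, Lemmas 3.8 and 3.9, and Theorem 2.1 prove (c).

By Lemma 3.10, Proposition 2.1 applies. In its second alternative, $G$ has dimension 3. A nonzero translation-invariant 1-form on $G$ that annihilates $\xi$ would then pull back to span an invariant line, contrary to Lemma 3.8. So the first alternative holds, and this is (d). Theorem 3.1 is proved. ∎
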